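\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\kk}{\overline{k}}
\newcommand{\pio}{\overline{\pi}{}}
\newcommand{\So}{\overline{S}}
\newcommand{\Y}{\overline{Y}{}}
\newcommand{\ZZ}{\overline{Z}{}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\trd}{{\rm tr.\,deg}}
\newcommand{\XB}{X^{\rm Betti}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\begin{document}
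\title{Zero loci of normal functions as generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the spread of a connected component of the zero locus of an admissible normal function is embedded in the ambient variety, so that the component is a generic fiber of a morphism defined over the ground field. This property characterizes zero loci locally. It holds over any countable subfield of the complex numbers after one finite extension, which serves for all multiples of the normal function, and no geometric origin is required. This strengthens a theorem of M.~Saito, who proved quasi-finiteness for irreducible components over algebraically closed fields. We also bound the transcendence degree of a component in terms of Hodge numbers, and prove a conjecture of Z.~Gao and S.-W.~Zhang on the field of definition of the Betti strata.
\end{abstract}
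\maketitle
\centerline{\bf Introduction}
\bs\nin
Fix a countable subfield $k\subset\C$, not necessarily algebraically closed, and a smooth complex variety $X$ defined over $k$. Consider an admissible normal function $\nu$ on $X$ (see \cite{Sa2}), that is, an extension of admissible variations of mixed Hodge structure
$$0\to\HH\to\E\to\Z_X\to 0,$$
where $\HH$ is torsion-free and has strictly negative weights. We assume no compatibility between $\nu$ and $k$. For $m\ges 1$, let $X_m\subset X$ be the zero locus of $m\nu$ with its reduced structure. It is a closed algebraic subvariety, see \cite{BP}, \cite{BPS}, \cite{KNU}, \cite{Sch}.
\sk
A closed subvariety $Z\subset X$ has a minimal field of definition $k(Z)$ over $k$. Choose an affine $k$-variety with function field $k(Z)$, and let $S$ be its base change to $\C$. The inclusion $k(Z)\subset\C$ is a $k$-generic point $s_0\in S$. The {\it spread} of $Z$ is the $k$-Zariski closure $Y$ of $Z\times\{s_0\}$ in $X\times S$. It has two projections
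$$f:Y\to S,\q\pi:Y\to\ZZ^k\subset X,$$
where $\ZZ^k$ is the $k$-Zariski closure of $Z$. We view the fibers $Y_s$ of $f$ as subvarieties of $X$, so that $Y_{s_0}=Z$.
\sk
For $k$ algebraically closed of finite transcendence degree and $Z$ an irreducible component of $X_1$, M.~Saito \cite[Theorem~1]{Sa3} proved that, after shrinking $S$, the morphism $\pi$ is quasi-finite, and $s_0$ is isolated in the set $\Sigma$ of those $s$ for which $Y_s$ meets $X_1$. He deduced that $Z$ is defined over $k$ if it has a $k$-rational point, a result due to F.~Charles when $\nu$ comes from an algebraic cycle over $k$. Analogous results for Hodge loci of pure variations are in \cite{SS}, \cite{KOU}. Our main result is as follows.
\ms\nin
{\bf Theorem~1.} {\it After replacing $k$ with a finite extension, which depends only on the local systems $\HH_{\C}$ and $\E_{\C}$, the following hold for every $m\ges 1$ and every connected component $Z$ of $X_m$, provided that $S$ is sufficiently small.
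\sk\nin
{\rm (a)} The morphism $\pi:Y\to\ZZ^k$ is an open embedding. Thus $Z$ is the scheme-theoretic fiber over $s_0$ of a morphism defined over $k$ from a $k$-Zariski open subset of $\ZZ^k$ to $S$.
\sk\nin
{\rm (b)} Only finitely many fibers $Y_s$ meet $X_m$. Each of them is a connected component of $X_m$, and is conjugate to $Z$ over $k$.
\sk\nin
No extension of $k$ is needed if $k$ is algebraically closed, or if $\nu$ is associated with a family of algebraic cycles defined over $k$.}
\ms
In Corollary~1 and Theorem~2 we assume that $k$ has been extended in this way.
\ms\nin
{\bf Corollary~1.} {\it Let $Z$ be a connected component of $X_m$.
\sk\nin
{\rm (i)} We have $k(Z)\subset k(z)$ for every $z\in Z$. In particular, $Z$ is defined over $k$ if it has a $k$-rational point.
\sk\nin
{\rm (ii)} We have $\Sing\,Z=Z\cap\Sing\,\ZZ^k$.
\sk\nin
{\rm (iii)} Let $Z_1$ be an irreducible component of $Z$. Over a sufficiently small base, the spread of $Z_1$ is unramified and birational over $\ZZ_1^k$, and only finitely many of its fibers meet $X_m$.}
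\ms
Assertion (ii) contains \cite[Theorem~2]{Sa3}, which is the case $\ZZ^k=X$. Two points were left open after \cite[Theorem~1]{Sa3}: the dimension of the other components of $\Sigma$, and whether some $Y_s$ can lie in another irreducible component meeting the given one. By (iii) the set $\Sigma$ is finite. The second phenomenon does occur, so Theorem~1(a) fails for irreducible components. The finite extension cannot be omitted either, see Remarks~(3.10). Moreover Theorem~1(a) has a converse, which shows that there is no further local restriction on zero loci.
\ms\nin
{\bf Proposition~1.} {\it Let $Z\subset X$ be a closed subvariety such that $\pi:Y\to\ZZ^k$ is an open embedding. Then each point of $Z$ has a $k$-Zariski open neighborhood $X'$ in $X$ such that $Z\cap X'$ is the zero locus of an admissible normal function on $X'$.}
\ms
If $\HH$ is taken into account, the size of $k(Z)$ can be bounded.
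\ms\nin
{\bf Theorem~2.} {\it For any connected component $Z$ of $X_m$, we have
$$\trd_k\,k(Z)\les\dim\Gr_F^{-1}H^0(Z,\HH_{\C}).$$
If $H^0(Z,\HH_{\C})=0$, then every conjugate of $Z$ over $k$ is a connected component of $X_{m'}$ for some $m'$.}
\ms
The inequality is sharp. For $\nu$ associated with a cycle over $k$ and $H^0(Z,\HH_{\C})=0$, the result (with $m'=m$) is due to Charles \cite[Theorem~3]{Ch}, following ideas of C.~Voisin \cite{Vo2}; see also \cite{KT} for torsion loci.
\sk
To treat fields which are not algebraically closed, we prove a statement on arbitrary complex local systems $L$ on $X$. For a pointed connected variety $W$ mapping to $X$, whose base point lies over $x$, let $G(W)\subset{\rm GL}(L_x)$ be the Zariski closure of the image of $\pi_1(W)$. For $\sigma\in\Aut(\C/k)$, the conjugate variety $\sigma W$ again maps to $X$.
\ms\nin
{\bf Theorem~3.} {\it There is a finite extension $k'$ of $k$, depending only on $L$, with the following property. For any $\sigma\in\Aut(\C/k')$ and any morphism $W_1\to W_2$ of pointed connected varieties over $X$, there is a bijection $L_x\to L_{\sigma x}$, semilinear for some automorphism of $\C$, which carries $G(W_i)$ onto $G(\sigma W_i)$ for $i=1,2$.}
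\ms
The proof combines two known arguments: the topological triviality of spreads (\cite{Sa3}, \cite{SS}, \cite{KOU}), and the conjugation of regular connections (\cite{Vo2}, \cite{KOU}). The new point is that, once they are combined, the connection need not be defined over $\kk$. This removes that hypothesis from the result of B.~Klingler, A.~Otwinowska and D.~Urbanik \cite{KOU} on Galois conjugates (see (3.8) for the terminology).
\ms\nin
{\bf Corollary~2.} {\it The group $\Aut(\C/k')$ permutes the weakly special subvarieties for $L$. If $X$ is quasi-projective and $L$ underlies a polarizable variation of $\Z$-Hodge structure, it also permutes the weakly non-factor special subvarieties.}
\ms
When $\HH$ is pure of weight $-1$, the torsion sections are leaves of the Betti foliation on the family of Jacobians. The {\it Betti stratum} $\XB(t)$ consists of the points at which $\nu$ meets a leaf in dimension at least $t$.
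\ms\nin
{\bf Corollary~3.} {\it Assume $X$ is quasi-projective and $\HH$ is pure of weight $-1$. Then every $\XB(t)$ is defined over a finite extension of $k$. It is defined over $k$ if $\nu$ is associated with a family of algebraic cycles defined over $k$.}
\ms
The last assertion is \cite[Conjecture~7.1]{GZ}. Gao and Zhang had proved it for $t=1$ in the case of the Ceresa and Gross--Schoen cycles, and our proof uses their formula for the Betti rank.
\sk
We do not prove the conjecture of Charles that the whole zero locus is defined over $k$ when $\nu$ comes from a cycle over $k$ (see \cite{ACV} for algebraically trivial cycles). The obstacle is the case of an isolated zero, where Theorem~1(a) is empty. For pure variations, results bearing on isolated Hodge points have recently been announced, see the problem list in \cite{Yu}. They are not used here.
\sk
Section~1 concerns the varieties on which the local system $\E_{\Q}$ splits. Section~2 deals with conjugation, and contains the proof of Theorem~3. The remaining assertions are proved in Section~3. Varieties are reduced and separated, but may be reducible, and points are complex points.
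\bs\bs
\vbox{\centerline{\bf 1. Splitting of normal functions}
\bs\nin
This section shows that a topological splitting propagates the vanishing of $m\nu$, and survives in flat limits.}
\ms\nin
{\bf 1.1.~Fixed part.} Let $\V$ be an admissible variation of mixed Hodge structure on $X$, and $g:W\to X$ a morphism from a connected variety. We write $H^0(W,\V)$ for $H^0(W,g^*\V)$. By the theorem of the fixed part, it has a mixed Hodge structure such that
$$H^0(W,\V)\into\V_{g(w)}
\leqno(1.1.1)$$
is a morphism of mixed Hodge structures for every $w\in W$. In particular, (1.1.1) is strict for the Hodge and weight filtrations.
\sk
For $W$ smooth, see \cite[4.19]{SZ} and \cite{Sa1}. In general, take a resolution $\rho:W'\to W$. Since $\rho$ is proper and surjective, a section over $W$ is the same as a section over $W'$ which has equal values at any two points of a fiber of $\rho$. So $H^0(W,\V)$ is an intersection of kernels of morphisms of mixed Hodge structures defined on $H^0(W',\V)$, and the assertion follows from the smooth case.
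\ms\nin
{\bf 1.2.~Zero locus.} A point $x$ belongs to $X_m$ if and only if there is an element
$$\gamma_x\in\E_{\Z,x}\cap F^0\E_{\C,x}$$
whose image in $\Z$ is $m$. As the weights of $\HH$ are negative, $\HH_{\R,x}$ injects into
$$\HH_{\C,x}/F^0=\E_{\C,x}/F^0.$$
Hence $\gamma_x$ is unique, and on a neighborhood of $x$ the nonzero elements of $\HH_{\Z}$ stay at a distance bounded below from $F^0\E_{\C}$. For $x'\in X_m$ close to $x$, the difference between $\gamma_{x'}$ and the flat transport of $\gamma_x$ is an element of $\HH_{\Z}$ close to $F^0\E_{\C}$, and therefore vanishes. So the $\gamma_x$ form a section
$$\gamma\in H^0(X_m,\E_{\Z}).
\leqno(1.2.1)$$
\ms\nin
{\bf 1.3.~Split varieties.} A connected variety $W$ over $X$ will be called {\it split} if $H^0(W,\E_{\Q})\to\Q$ is surjective, or equivalently
$$\dim H^0(W,\E_{\C})=\dim H^0(W,\HH_{\C})+1.
\leqno(1.3.1)$$
The connected components of $X_m$ are split by (1.2.1). A variety over $X$ is {\it piecewise split} if each of its irreducible components is dominated by a smooth connected split variety. Split varieties are piecewise split. Furthermore:
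\sk\nin
(1.3.2)\q A smooth connected piecewise split variety is split.
\sk\nin
(1.3.3)\q A variety which maps to a piecewise split variety is piecewise split.
\sk
Indeed, for a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. Averaging a lift of $1\in\Q$ over its finite orbit gives (1.3.2). For (1.3.3), consider $W_1\to W$ with $W$ piecewise split. We may assume that both are irreducible. A resolution $W'$ of $W$ is split by (1.3.2), and $W_1$ is dominated by the smooth part of some irreducible component of $W_1\times_WW'$.
\sk
The next lemma is a form of the rigidity used in \cite{Sa3}.
\ms\nin
{\bf Lemma~1.4.} {\it Let $g:W\to X$ be a morphism with $W$ connected and piecewise split. If $g(W)$ meets $X_m$, then $g(W)\subset X_m$.}
\ms\nin
{\it Proof.} Going from one irreducible component to an adjacent one, and taking resolutions, we may assume $W$ smooth, hence split. Let $x=g(w)\in X_m$. The mixed Hodge structure $\E_{\Q,x}/H^0(W,\E_{\Q})$ is a quotient of $\HH_{\Q,x}$. It has negative weights, so the image of $\gamma_x$ in it is zero. Thus $\gamma_x$ extends to a section of $g^*\E_{\Z}$. By the strictness of (1.1.1), this section lies in $F^0$ at every point.
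\ms\nin
{\bf Lemma~1.5.} {\it Let $M$ be a variety over $X$, and $M\to B$ a flat morphism of varieties. If the fibers over a dense Zariski open subset $B^o\subset B$ are piecewise split, then so are all the fibers.}
\ms\nin
{\it Proof.} Let $D$ be an irreducible component of a fiber $M_b$. Choose a morphism $(C,c)\to(B,b)$ from a smooth connected pointed curve whose image meets $B^o$. By flatness, $D$ lies in an irreducible component $N$ of $M\times_BC$ which dominates $C$. On the normalization of $N$, choose a prime divisor lying over $D$, and let $e$ be its multiplicity in the fiber over $c$. Near a general point of this divisor, a local parameter $t$ at $c$ is written as $t=x^e$, with $x$ a local analytic coordinate. Make the base change $t=t'^{\,e}$, normalize again, and restrict to the open subset where the morphism to the curve is smooth. We obtain a smooth morphism $N'\to C'$ having a connected component $D'$ of its special fiber which dominates $D$.
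\sk
Take finitely many based loops generating $\pi_1(D')$. Their union is compact and $N'\to C'$ is a submersion, so they can be moved simultaneously into a nearby fiber. That fiber maps to a fiber of $M$ over $B^o$, hence its connected components are split by (1.3.2) and (1.3.3). The displaced loops therefore fix a vector of $\E_{\Q}$ lifting $1$. By homotopy the same is true of the original loops. So $D'$ is split, and the lemma is proved.
\bs\bs
\vbox{\centerline{\bf 2. Conjugation of subvarieties and monodromy groups}
\bs\nin
Here we collect the facts on conjugation that will be needed, and prove Theorem~3.}
\ms\nin
{\bf 2.1.~Conjugates and spreads.} For $\sigma\in\Aut(\C/k)$ and a variety $W$ over $X$, set $\sigma W:=W\otimes_{\C,\sigma}\C$. This is a variety over $\sigma X=X$. The fixed field of $\Aut(\C/K)$ is $K$ for any subfield $K\subset\C$, and a closed subvariety of $X$ is defined over $K\supset k$ if and only if it is stable by $\Aut(\C/K)$.
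\sk
Let $Z\subset X$ be a closed subvariety. The field $k(Z)$ exists and is finitely generated over $k$, see \cite[4.8]{Gro}. In the notation of the introduction, we have $Y_{\sigma s_0}=\sigma Z$, and
$$\sigma Z=Z\iff\sigma|_{k(Z)}={\rm id}\iff\sigma s_0=s_0.
\leqno(2.1.1)$$
(On an affine $k$-open subset, $k(Z)$ is generated by the coefficients of a reduced echelon basis of the ideal of $Z$, and such a basis is unique.) The $k$-models $S_k$, $Y_k$ are reduced, $S_k$ is irreducible, and the generic fiber of $Y_k\to S_k$ is the model of $Z$ over $k(Z)$. In particular, the scheme-theoretic fiber $Y_{s_0}$ is reduced.
\sk
The $k$-generic points of $S$ are the points $s$ with $\trd_k\,k(s)=\dim S$, and they are exactly the conjugates of $s_0$. The variety $S$ may be disconnected, but each of its components contains such a point. A constructible subset defined over $k$ which contains $s_0$ contains a dense Zariski open subset of $S$. One which does not contain $s_0$ can be removed by shrinking $S_k$.
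\ms\nin
{\bf 2.2.~Generic triviality.} A morphism of complex varieties defined over $k$ is topologically locally trivial over a dense $k$-Zariski open subset of the target. This is \cite[Cor.~5.1]{Ve}, together with the fact that Whitney stratifications can be chosen over $\kk$, see \cite{Te}, \cite[(2.1)]{SS}, \cite[Section~3]{KOU}. To pass from $\kk$ to $k$, intersect the finitely many conjugates of the open subset.
\ms\nin
{\bf 2.3.~Proof of Theorem~3.} Call $\sigma\in\Aut(\C/k)$ {\it good} if the conclusion of the theorem holds for $\sigma$ and all $W_1\to W_2$. A product of good automorphisms is good.
\sk
We first show that every $\sigma\in\Aut(\C/\kk)$ is good. The varieties $W_i$, their base points, and the morphisms $W_1\to W_2\to X$ are defined over a finitely generated $\kk$-algebra $A\subset\C$. So they are the fibers, at a $\kk$-generic point $t_0$, of families over $T:=\Spec\,A\otimes_{\kk}\C$. The fibers at $\sigma t_0$ are their conjugates. The variety $T$ is irreducible because $\kk$ is algebraically closed. By (2.2) we may assume that both families are topologically locally trivial. Join $t_0$ to $\sigma t_0$ by a path in $T$. The base points trace a path from $x$ to $\sigma x$ in $X$. Since both families are trivial over an interval, transport along this path identifies the images of $\pi_1(W_i)$ and $\pi_1(\sigma W_i)$ in the fundamental groups of $X$. It therefore identifies $G(W_i)$ with $G(\sigma W_i)$.
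\sk
Next, let $(\Lc,\nabla)$ be the algebraic vector bundle with regular integrable connection corresponding to $L$, see \cite[II, 5.9]{De1}. It has a model over some finitely generated extension $K\subset\C$ of $k$. We claim that every $\tau\in\Aut(\C/K)$ is good. The model gives $\tau$-semilinear bijections $\tau:L_x\to L_{\tau x}$ for all $x$, as $L_x$ is the fiber of $\Lc$.
\sk
Let $P$ be a finite direct sum of tensor products of copies of $L$ and its dual. Let $W$ be a pointed connected variety over $X$, and $\rho:W'\to W$ a resolution. The $\pi_1(W)$-stable subspaces of $P_x$ correspond to the local subsystems of $P|_{W'}$ which agree at any two points of a fiber of $\rho$. By regularity, the local subsystems of $P|_{W'}$ are the same as the $\nabla$-stable algebraic subbundles of the associated bundle. This description is preserved by $\tau$. Hence $\tau$ carries the $\pi_1(W)$-stable subspaces of $P_x$ onto the $\pi_1(\tau W)$-stable subspaces of $P_{\tau x}$. By Chevalley's theorem, $G(W)$ is the common stabilizer of these subspaces for all $P$. So $\tau$ carries $G(W)$ onto $G(\tau W)$, which proves the claim.
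\sk
Finally set
$$k':=K\cap\kk.$$
This is finite over $k$, since $K$ is finitely generated. The restriction map
$${\rm Gal}(K\kk/K)\to{\rm Gal}(\kk/k')$$
is bijective. So for any $\sigma\in\Aut(\C/k')$ there is $\tau\in\Aut(\C/K)$ which agrees with $\sigma$ on $\kk$. Both $\tau$ and $\sigma\tau^{-1}$ are good, hence so is $\sigma$. Theorem~3 is proved.
\ms\nin
{\bf Remark~2.4.} The proof gives $k'=k$ if $(\Lc,\nabla)$ is defined over $k$. This applies to $\HH_{\C}$ and $\E_{\C}$ when $\nu$ is associated with a cycle on a smooth projective family over $X$, everything being defined over $k$. Indeed, the Gauss--Manin connection is defined over $k$. The class of the extension $\E_{\C}$ in $H^1(X,\HH_{\C})$ is obtained from the cycle class by the Leray spectral sequence (see \cite[Section~2.3]{Ch}), so it is $k$-rational in algebraic de Rham cohomology.
\bs\bs
\vbox{\centerline{\bf 3. Proofs of the main results}
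\bs\nin
We now prove Theorem~1, by controlling first the limits of the fibers of the spread and then its tangent vectors. The other assertions follow.}
\ms\nin
{\bf 3.1.~Conjugates of a connected component.} Apply Theorem~3 to $\HH_{\C}$ and $\E_{\C}$, and replace $k$ with the compositum of the two extensions. By Remark~(2.4), this does not change $k$ in the cases listed at the end of Theorem~1. For $\sigma\in\Aut(\C/k)$ and any connected variety $W$ over $X$, we now have
$$\dim H^0(\sigma W,L)=\dim H^0(W,L)\q\text{for}\q L=\HH_{\C},\,\E_{\C}.
\leqno(3.1.1)$$
By (1.3.1), the conjugates of a split variety are split.
\sk
Let $Z$ be a connected component of $X_m$. Then
\sk\nin
(3.1.2)\q If $\sigma Z$ meets $X_m$, it is a connected component of $X_m$.
\sk\nin
Indeed, $\sigma Z$ lies in a connected component $Z'$ of $X_m$ by Lemma~(1.4). The same lemma shows that $\sigma^{-1}Z'$, which contains $Z$, lies in $X_m$. So $\sigma^{-1}Z'=Z$.
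\sk
In particular $\sigma Z=Z$ whenever $\sigma Z$ meets $Z$. Applying this to the automorphisms which fix a given point, we get by (2.1.1)
$$k(Z)\subset k(z)\q\text{for every}\q z\in Z.
\leqno(3.1.3)$$
\ms\nin
{\bf 3.2.~Limits of the fibers.} Shrink $S$ so that it is smooth and $f:Y\to S$ is flat and topologically locally trivial. Each component of $S$ contains a conjugate of $s_0$. Hence every fiber $Y_s$ is connected and split.
\sk
By the flattening theorem \cite[I, 5.2.2]{RG}, a morphism of varieties which is flat over an open subset of the target has a flat strict transform under some blow-up of the target with center outside that subset. So there is a compactification $\So$ of $S$, defined over $k$, such that the closure $\Y$ of $Y$ in $X\times\So$ is flat over $\So$. The projection $\pio:\Y\to X$ is proper. We claim that, as sets,
$$\pio^{-1}(Z)=Z\times\{s_0\}.
\leqno(3.2.1)$$
\sk
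Let $(z,s)\in\Y$ with $z\in Z$. Let $W$ be the connected component of $\Y_s\subset X$ containing $z$. It is piecewise split by Lemma~(1.5), so $W\subset Z$ by Lemma~(1.4). Now $W$ is defined over the algebraic closure of $k(s)$, and has a point $w$ rational over that field. By (3.1.3) we get
$$\dim S=\trd_k\,k(Z)\les\trd_k\,k(w)\les\trd_k\,k(s).$$
So $s$ is $k$-generic, that is, $s=\sigma s_0$ for some $\sigma$. Then $\Y_s=\sigma Z$ meets $Z$. This gives $\sigma Z=Z$, and $s=s_0$ by (2.1.1). Thus (3.2.1) is proved.
\ms\nin
{\bf 3.3.~The period map of the fixed part.} As $f$ is flat and $Y_{s_0}$ is reduced, $f$ is smooth at a general point of $Y_{s_0}$. Choose a ball $B\subset S$ around $s_0$ over which $f$ is topologically trivial and has a holomorphic section $\lambda$. Since $Z$ is open in $X_m$, we may assume
$$\pi\lambda(B)\cap X_m\subset Z.
\leqno(3.3.1)$$
Set $V:=H^0(f^{-1}(B),\E_{\C})$. For $s\in B$ we have $V=H^0(Y_s,\E_{\C})$, so $V$ carries a mixed Hodge structure by (1.1). Its weight filtration does not depend on $s$, and its Hodge filtration satisfies
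$$F_s^pV={\rm Ker}\bigl(V\to\E_{\C,x}/F^p\bigr)\q\text{for every}\q x\in Y_s.
\leqno(3.3.2)$$
Its Hodge numbers are the dimensions of the intersections of the spaces $\Gr^W_jV$ with the Hodge components of $\Gr^W_j\E_{\C,\pi\lambda(s)}$. They are upper semicontinuous in $s$ and have constant sum, so they are constant. Taking $x=\pi\lambda(s)$ in (3.3.2), we see that the $F^p_sV$ form holomorphic subbundles of $V\times B$ satisfying Griffiths transversality.
\sk
The section $\gamma|_Z$ of (1.2.1) defines an integral element of $V$, still denoted by $\gamma$. If $\gamma\in F^0_sV$, then $Y_s\subset X_m$. In that case $\pi\lambda(s)\in Z$ by (3.3.1), and $s=s_0$ by (3.2.1). Hence
$$\{s\in B\mid\gamma\in F^0_sV\}=\{s_0\}.
\leqno(3.3.3)$$
Let $\Phi$ be the holomorphic map $s\mapsto F^0_sV$ from $B$ to a Grassmannian. Its fiber through $s_0$ is a single point by (3.3.3). By the upper semicontinuity of the dimension of fibers, $\Phi$ is an immersion on some non-empty open subset $B^o\subset B$.
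\sk
We claim that $\pi$ is unramified at any $(x,s)\in Y$ with $s\in B^o$. Consider a Zariski tangent vector of $Y$ of the form
$$(0,u)\in T_xX\oplus T_sS.$$
Extend the inclusion $V\into\E_{\C,x}$ flatly to a neighborhood of $x$ in $X$, and trivialize the quotient by $F^0$ holomorphically there. This gives linear maps $a(x'):V\to\C^r$ depending holomorphically on $x'\in X$. For any local holomorphic section $\xi$ of $F^0V$, (3.3.2) says that
$$a(x')\,\xi(s')=0\q\text{for}\q(x',s')\in Y\ \text{near}\ (x,s).$$
Since $Y$ is reduced, we can differentiate this identity along $(0,u)$. We get $a(x)\,d\xi(u)=0$, that is, $d\xi(u)\in F^0_sV$. As $\xi$ is arbitrary, $d\Phi(u)=0$. So $u=0$, as claimed.
\sk
The ramification locus of $\pi$ is defined over $k$. Its image in $S$ is constructible, defined over $k$, and disjoint from $B^o$. By (2.1) it cannot contain $s_0$. Therefore
$$\text{$\pi$ is unramified at every point of $Y_{s_0}$.}
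\leqno(3.3.4)$$
\ms\nin
{\bf 3.4.~Proof of Theorem~1.} By (3.2.1) and (3.3.4), the scheme-theoretic fiber of $\pio$ over any $z\in Z$ is one reduced point. Being proper, $\pio$ is finite over a neighborhood of $z$, and is then a closed embedding over a neighborhood of $z$ by Nakayama's lemma. Let $X^o$ be the largest Zariski open subset of $X$ over which $\pio$ is a closed embedding. It contains $Z$, and is defined over $k$ since it is stable by $\Aut(\C/k)$. The constructible set $f(Y\setminus\pi^{-1}(X^o))$ is defined over $k$ and does not contain $s_0$, so we can remove it from $S$. Then $Y$ is open in $\pio^{-1}(X^o)$, and $\pi:Y\to X$ is a locally closed embedding. Its image is dense in $\ZZ^k$ by the definition of $Y$. This proves (a).
\sk
Let $\Sigma$ be the set of $s\in S$ such that $Y_s$ meets $X_m$. By Lemma~(1.4) this condition is equivalent to $Y_s\subset X_m$, so $\Sigma$ is Zariski closed because $f$ is open. Shrinking $S$, we may assume that no irreducible component of $\Sigma$ lies in a proper closed subset of $S$ defined over $k$. There are only countably many such subsets. So each irreducible component $\Sigma_1$ contains a $k$-generic point $\sigma s_0$. By (3.1.2), $Y_{\sigma s_0}=\sigma Z$ is a connected component of $X_m$. On the other hand, $\pi(f^{-1}(\Sigma_1))$ is a connected subset of $X_m$ containing $\sigma Z$. Since $\pi$ is injective, we get $\Sigma_1=\{\sigma s_0\}$. This proves (b).
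\ms\nin
{\bf 3.5.~Proof of Corollary~1.} Assertion (i) is (3.1.3). The local rings of the generic fiber of $Y_k\to S_k$ are local rings of $Y_k$, and smoothness is equivalent to regularity in characteristic zero. So (ii) follows from Theorem~1(a).
\sk
For (iii), let $Y_1\to S_1$ be the spread of $Z_1$. If $\sigma Z_1=Z_1$, then $\sigma Z=Z$ by (3.1.2). Conversely, $\Aut(\C/k(Z))$ permutes the finitely many irreducible components of $Z$. Hence $k(Z_1)$ is a finite extension of $k(Z)$. After shrinking $S_1$ we get an \'etale morphism $S_1\to S$, and $Y_1$ is closed in $Y\times_SS_1$. By Theorem~1, $Y_1$ is unramified over $X$, and only finitely many of its fibers meet $X_m$.
\sk
Take a $k(Z_1)$-generic point $z$ of $Z_1$ which lies on no other irreducible component of $Z$. The $k$-models of $Y_1$ and $\ZZ_1^k$ have function fields $k(Z_1)\,k(z)$ and $k(z)$ respectively. If $\sigma z=z$, then $\sigma Z=Z$, and so $\sigma Z_1=Z_1$. Thus $k(Z_1)\subset k(z)$, and the two fields coincide.
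\ms\nin
{\bf 3.6.~Proof of Proposition~1.} Identify $Y$ with its image in $X$. Choose an affine $k$-Zariski open neighborhood $X'$ of the given point such that $Y\cap X'$ is closed in $X'$, with equations $g_1,\dots,g_a$ over $k$. Let $t_1,\dots,t_b$ be generators of the affine $k$-algebra of $S_k$, chosen so that $c_j:=t_j(s_0)\ne 0$. Extend $t_j\circ f$ from $Y\cap X'$ to a regular function $h_j$ on $X'$ defined over $k$. The functions $1+g_i$ and $h_j$ have no zeros on $Z\cap X'$, so we may assume that they are invertible on $X'$. The morphism
$$(1+g_1,\dots,1+g_a,\,h_1/c_1,\dots,h_b/c_b):X'\to(\C^*)^{a+b}$$
is an admissible normal function of the constant variation $\Z(1)^{a+b}$. Its zero locus is $Y_{s_0}\cap X'=Z\cap X'$.
\ms\nin
{\bf 3.7.~Proof of Theorem~2.} We apply to (3.3.3) the usual transversality argument for the codimension of a Hodge locus, see \cite[Section~5.3]{Vo1}. Choose a holomorphic complement of $F^{-1}/F^0$ in the bundle $V/F^0$ on $B$, and let $\gamma'$ be the component of $\gamma$ in $F^{-1}/F^0$. We claim that $s_0$ is an isolated zero of $\gamma'$.
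\sk
Otherwise there is a non-constant holomorphic arc $c(t)$ with $c(0)=s_0$ along which $\gamma'$ vanishes. By (3.3.3), the other component of $\gamma$ vanishes at $t=0$ to some finite order $n\ges 1$. So we can write
$$\gamma=\xi(t)+t^n\eta(t)\q\text{with}\q\xi(t)\in F^0_{c(t)}V,\q\eta(0)\notin F^{-1}_{s_0}V.$$
Differentiate in $t$. Since $\gamma$ is constant and $\xi'(t)\in F^{-1}_{c(t)}V$, we get
$$n\eta(t)+t\eta'(t)\in F^{-1}_{c(t)}V.$$
At $t=0$ this is a contradiction, which proves the claim. It follows that $\dim S\les\dim\Gr_F^{-1}V$. At $s_0$ the mixed Hodge structure $V$ is an extension of $\Q(0)$ by $H^0(Z,\HH)$, so this is the desired inequality.
\sk
Assume now $H^0(Z,\HH_{\C})=0$. By (3.1.1), the morphism of mixed Hodge structures $H^0(\sigma Z,\E_{\Q})\to\Q$ is bijective. The inverse image of a suitable multiple $m'$ of $m$ is then an integral section lying everywhere in $F^0$. So $\sigma Z\subset X_{m'}$. By Lemma~(1.4), $Z$ is also a connected component of $X_{m'}$, and we conclude by (3.1.2) with $m'$ in place of $m$.
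\ms\nin
{\bf 3.8.~Proof of Corollary~2.} We recall the definitions of \cite{KOU}. For an irreducible closed subvariety $W\subset X$, let $H_W$ be the identity component of the group $G$ of its normalization. Then $W$ is {\it weakly special} if $H_W\ne H_{W'}$ for every irreducible closed subvariety $W'$ strictly containing $W$. It is {\it weakly non-factor} if $H_W$ is not a proper normal subgroup of any such $H_{W'}$.
\sk
Here the inclusion $H_W\subset H_{W'}$ is induced by $W_1\to W_2$, where $W_2$ is the normalization of $W'$, and $W_1$ is the normalization of an irreducible component of $W\times_{W'}W_2$ dominating $W$. By Theorem~3 both conditions are preserved by $\Aut(\C/k')$. For a polarizable variation of $\Z$-Hodge structure, a weakly non-factor subvariety is special if and only if it is weakly special \cite[Section~2]{KOU}. This gives the last assertion.
\ms\nin
{\bf 3.9.~Proof of Corollary~3.} Since $\HH$ has weight $-1$, there is a unique $e(x)\in\E_{\R,x}\cap F^0$ lifting $1$. In a local flat trivialization, $e$ is a real analytic map whose fibers are complex analytic. By definition, $x\in\XB(t)$ if the fiber through $x$ has dimension at least $t$ at $x$.
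\sk
We use two results of Gao and Zhang \cite[Theorems~1.1 and 1.2]{GZ}. First, $\XB(t)$ is Zariski closed. Second, let $W\subset X$ be an irreducible closed subvariety with smooth part $W^{\rm sm}$. Let $P$ be the generic Mumford--Tate group of $\E|_{W^{\rm sm}}$, and $U$ its unipotent radical, which is the kernel of the action of $P$ on $\HH$. Then the general fibers of $e|_{W^{\rm sm}}$ have complex codimension
$$r(W)=\min_N\bigl(\dim\varphi_N(W^{\rm sm})+\tfrac12\dim(U\cap N)\bigr),
\leqno(3.9.1)$$
where $N$ runs over the normal $\Q$-subgroups of $P$, and $\varphi_N$ is the period map for the quotient $P/N$.
\sk
Let $u(W)$ be the dimension of the unipotent radical of $G(W^{\rm sm})$ for $L=\E_{\C}$. We show that $\XB(t)$ is the Zariski closure of the union of all $W$ satisfying
$$\dim W-\tfrac12u(W)\ges t.
\leqno(3.9.2)$$
(This is close to the description by degeneracy loci in \cite{GZ}.)
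\sk
Assume (3.9.2). The identity component $N$ of $G(W^{\rm sm})$ is a normal $\Q$-subgroup of $P$ by \cite[Theorem~1]{An}, and $\varphi_N$ is constant by the theorem of the fixed part. As $U\cap N$ is unipotent and normal in $N$, (3.9.1) gives $r(W)\les u(W)/2\les\dim W-t$. So a dense subset of $W$ lies in $\XB(t)$, and $W\subset\XB(t)$.
\sk
Conversely, let $W$ be an irreducible component of $\XB(t)$, and $x$ a general point of $W$. The fiber of $e$ through $x$ contains an irreducible germ of dimension at least $t$. This germ lies in $\XB(t)$, hence in $W$. So $r(W)\les\dim W-t$. Choose $N$ attaining the minimum in (3.9.1). The fibers of $\varphi_N$ are algebraic, by the definability of period maps \cite{BBKT} and the definable Chow theorem. Let $W'$ be the closure of an irreducible component of a fiber. Its connected monodromy group is contained in $N$. The unipotent radical of this group acts trivially on $\HH$ by the semisimplicity theorem \cite[4.2.6]{De2}, \cite[7.25]{Scm}, and so lies in $U\cap N$. Hence
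$$\dim W'-\tfrac12u(W')\ges\dim W-\dim\varphi_N(W^{\rm sm})-\tfrac12\dim(U\cap N)\ges t.$$
These $W'$ cover $W^{\rm sm}$, which proves the description of $\XB(t)$.
\sk
By Theorem~3, condition (3.9.2) is preserved by $\Aut(\C/k')$. So $\XB(t)$ is defined over $k'$, and $k'=k$ in the case of cycles by Remark~(2.4). This proves Corollary~3. The argument also covers a singular $X$, as allowed in \cite{GZ}: since $u(W)$ depends only on a dense open subset of $W$, it is enough to apply Theorem~3 to the strata of a smooth stratification of $X$ defined over $k$.
\ms\nin
{\bf Remarks~3.10.} (i) Theorem~1(a) is false for irreducible components. Let $k=\overline{\Q}$, let $c$ be a transcendental number, and let $X\subset\C^3$ be defined by $t(1+y^2-tx^2)\ne 0$. The normal function
$$\nu=(t/c^2,\,1+y^2-tx^2):X\to(\C^*)^2$$
vanishes exactly on the two lines $Z_{\pm}=\{t=c^2,\,y=\pm cx\}$, which meet. The spread of $Z_+$ has fibers $Y_s=\{t=s^2,\,y=sx\}$ with $s_0=c$, and $Y_{-c}=Z_-$. The point $-c$ is $k$-generic, so it cannot be removed from $S$. This is an example of the phenomenon asked about after \cite[Theorem~1]{Sa3}.
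\ms
(ii) The finite extension in Theorem~1 is necessary. Let $k=\Q$, and let $A$ be the elliptic curve $y^2=x^3-x$, which has complex multiplication by $i$. The morphism $(p,q)\mapsto q-ip$ from $X=A\times A$ to $A$ is a normal function of the constant variation $H_1(A)$. Its zero locus is connected and contains the origin, but is not defined over $\Q$.
\ms
(iii) Let $k=\overline{\Q}$, and let $Z\subset\C^3$ be the tangent line to the twisted cubic at a transcendental point. Its spread is
$$(s,u)\mapsto(s+u,\,s^2+2su,\,s^3+3s^2u).$$
This is injective, so quasi-finiteness imposes no restriction here. However, it is ramified along $u=0$. By Corollary~1(iii), $Z$ is not an irreducible component of the zero locus of any admissible normal function on a $k$-Zariski open neighborhood of $Z$.
\ms
(iv) Equality can hold in Theorem~2. Take $X=(\C^*)^n$, $\HH=\Z(1)^n$ and $\nu=(x_1/c_1,\dots,x_n/c_n)$, where the $c_i$ are algebraically independent over $k$. Both sides are then equal to $n$.

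\end{document}
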